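\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coind}{Coind}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}^{\bullet\star}}
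\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hE}{\hat{E}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\Sel}{\mathrm{Sel}^{\bullet\star}_{p^\infty}}
\newcommand{\Xs}{X^{\bullet\star}}

\begin{document}

\title[Criteria for the $\mathfrak{M}_H(G)$-property]{On the criteria for the
$\mathfrak{M}_H(G)$-property of signed Selmer groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve that is supersingular at $p\ge5$, and let $K$ be an imaginary quadratic field in which $p$ splits. Kleine, Matar and Sujatha gave ten criteria for the $\mathfrak{M}_H(G)$-property of the signed Selmer groups of $E$ over the $\Zp^2$-extension of $K$. We give a short proof that nine of them are equivalent, starting from Honda theory and the duality theorems of Galois cohomology. We also remove both extra hypotheses from their criterion on the local constancy of $\lambda$-invariants.

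The remaining criterion concerns elementary divisors and implies the other nine. The original proof of the converse has a gap, and we do not prove that converse in general. We determine the exact obstruction, show that it vanishes for all but finitely many $H$, and prove a corrected criterion for every $H$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and statement of results}

\section{Introduction}

This section describes the results informally; precise statements follow in Section~\ref{sec:statements}. Let $E/\Q$ have good supersingular reduction at $p\ge5$, let $K$ be an imaginary quadratic field in which $p$ splits, and let $G$ be the Galois group of the $\Zp^2$-extension $\KK_\infty/K$. Let $X$ be the Pontryagin dual of one of the four signed Selmer groups of $E$ over $\KK_\infty$, and let $H\subseteq G$ cut out a $\Zp$-extension of $K$. The $\mathfrak{M}_H(G)$-property asks that $X/X[p^\infty]$ be finitely generated over $\Zp[[H]]$.

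For ordinary reduction, this property was related to $\mu$-invariants by Coates and Sujatha \cite{CS}, and was studied for non-cyclotomic $H$ in \cite{MHG}. A supersingular version of the $\mu$-invariant criterion for the cyclotomic extension is in \cite{Ray}. The main theorem of Kleine, Matar and Sujatha \cite[Theorem~2.4]{KMS} asserts the equivalence of ten conditions (a)--(j), the first of which is the $\mathfrak{M}_H(G)$-property. Their proof uses Kim's Coleman maps and his theorem on finite submodules, Kobayashi's cotorsion theorem (and so Kato's Euler system), the surjectivity of several global-to-local maps, and theorems of Cuoco and Monsky. For (j) it also needs a control theorem at finite levels, which forces two extra hypotheses.

The proof below uses none of these. It has three steps.
\begin{enumerate}
\item One explicit point generates the signed local points at each finite level. A single trace computation shows this, and it gives the control theorem.
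\item The Euler characteristic of the finite module $E[p]$ shows that $X$ is the cokernel of a square matrix.
\item Write the determinant of this matrix as $p^\mu g$ with $p\nmid g$. Nine of the conditions then say that $g$ lies outside one prime ideal of height two.
\end{enumerate}

\emph{We fall short of the statement in \cite{KMS} in one implication, namely} (a)$\Rightarrow$(f). The proof of this implication in \cite{KMS} rests on an algebraic claim that is false (Remark~\ref{rem:gap}). Theorem~\ref{thm:f} says exactly when (f) holds. Every other assertion of \cite[Theorem~2.4]{KMS} is proved here in full, and (j) is proved without the extra hypotheses.

The ingredients have the following antecedents. Our local point is a variant of those of Kobayashi \cite[\S8]{Kob}, Kim \cite{Kim07,Kim14} and Kitajima--Otsuki \cite{KO}. Versions of the resulting cyclicity and freeness are in these papers and in \cite{LL,KMS}. The control theorem is \cite[Theorem~3.4]{KMS}. The bound $\pd X\le1$ occurs in the proof of \cite[Theorem~7.3]{KMS}, which follows Hamidi \cite{Ham}; see Kataoka \cite{Kat} for an equivariant analogue. We reprove it with a simple case of Nekov\'a\v{r}'s Selmer complexes \cite{Nek}. Specialising characteristic series is a classical technique, used recently in this setting by Lim \cite{Lim}, and the link between $g$ and bounded $\lambda$-invariants is due to Monsky \cite{Mon}.

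\section{Definitions and precise statements}\label{sec:statements}

\subsection{Definitions and notation}
Keep $E$, $p$ and $K$ as above, so that $a_p(E)=0$ and $p\cO_K=\fp\bar\fp$. Fix topological generators $\sigma,\tau$ of $G$ and put $\Lambda_2=\Zp[[G]]$, with maximal ideal $\fm$. Let $S$ be a finite set of finite primes of $K$ that contains $\fp$, $\bar\fp$ and the bad primes of $E$, and put $S'=S\setminus\{\fp,\bar\fp\}$. For $K\subseteq L\subseteq\KK_\infty$ let $G_S(L)$ be the Galois group over $L$ of the maximal extension of $K$ unramified outside $S$. We write $D_v\subseteq G$ for the decomposition group of $v$ and $N^\vee$ for the Pontryagin dual of $N$.

Let $M$ be the maximal abelian pro-$p$ extension of $\Qp$. It is the compositum of the unramified and the cyclotomic $\Zp$-extension. Fix a topological generator $\gamma$ of its inertia group. For $\Qp\subseteq F\subseteq M$ let $F_n$ be the subfield of $F$ fixed by $\gamma^{p^n}$. If $F/\Qp$ is infinitely ramified, then $F/F_0$ is a totally ramified $\Zp$-extension with layers $F_n$. In this case, with $\hE$ the formal group of $E$ over $\Zp$, put
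\[
\hE^+(F)=\bigcup_n\{P\in\hE(F_n)\mid \Tr_{F_n/F_{m+1}}P\in\hE(F_m)\text{ for all even $m$, }0\le m<n\}.
\]
Define $\hE^-(F)$ in the same way with odd $m$, and put $A^\pm(F)=\hE^\pm(F)\otimes\Qp/\Zp$.

Fix signs $\bullet,\star\in\{+,-\}$. Suppose that $\fp$ and $\bar\fp$ are infinitely ramified in $L\subseteq\KK_\infty$. The signed Selmer group $\Sel(E/L)$ consists of the classes in $H^1(G_S(L),\Ep)$ that vanish at all primes above $S'$, lie in the Kummer image of $A^\bullet(L_w)$ at all $w\mid\fp$, and lie in that of $A^\star(L_w)$ at all $w\mid\bar\fp$. Its dual is $\Xs(E/L)$.

The letters $H,H'$ always denote closed subgroups of $G$ with quotient isomorphic to $\Zp$. For $H=\overline{\langle\sigma^a\tau^b\rangle}$ put
\[
\Upsilon=\Upsilon_H=\sigma^a\tau^b-1,\qquad \fP=\fP_H=(p,\Upsilon)\subseteq\Lambda_2,\qquad \Lambda(H)=\Zp[[\Upsilon]].
\]
Put $H_n=H^{p^n}$ and $\Upsilon_n=(1+\Upsilon)^{p^n}-1$. For each $n$ choose $K_{H,n}$ of degree $p^n$ over $K$ with $K_{H,n}\KK_\infty^H=\KK_\infty^{H_n}$. Set $G_n=\Gal(\KK_\infty/K_{H,n})$ and $\Lambda_{H,n}=\Zp[[G_n/H_n]]$. The $\Zp$-extensions of $K$ carry Greenberg's topology, in which a basic neighbourhood $\mathcal{E}(L,N)$ consists of the extensions that share their $N$-th layer with $L$.

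\begin{definition}\label{def:H}
Call $H$ \emph{admissible} if $\fp$ and $\bar\fp$ ramify in $\KK_\infty^H$ and no prime of $S$ splits completely in it. Let $\cH$ be the set of admissible $H$ for which $\Xs(E/\KK_\infty^H)$ is torsion over $\Zp[[G/H]]$.
\end{definition}

\begin{remark}
These Selmer groups are those of \cite{KMS}. The Kummer image is zero away from $p$, and at $p$ the signed condition implies the classical one. The layers are also numbered in the same way. Indeed, the inertia group $I_v\subseteq G$ of $v\mid p$ is procyclic and maps onto $\Gal(K_{cyc}/K)$, so its fixed field is the $\Zp$-extension $L^{(v)}_\infty$ unramified at $v$. For $L=\KK_\infty^{H_n}$, the numbering in \cite{KMS} starts at the layer $L^{(v)}_{i+n}$, where $p^i=[G:HI_v]$. This is the fixed field of $H_nI_v$, and its completion is $(L_w)_0$.
\end{remark}

\subsection{Main results}
We abbreviate
\[
X=\Xs(E/\KK_\infty),\qquad X_f=X/X[p^\infty],\qquad X_n=\Xs(E/\KK_\infty^{H_n}).
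\]
If $X$ is torsion, we write its characteristic series as $f=p^{\mu_G(X)}g$ with $p\nmid g$. We also fix $m_1,\dots,m_t\ge1$ with $X[p^\infty]\sim\bigoplus_{l=1}^t\Lambda_2/p^{m_l}$, where $\sim$ denotes pseudo-isomorphism. For $H\in\cH$ let $\lambda_H$ be the $\lambda$-invariant of $X_0$. The conditions below are lettered as in \cite[Theorem~2.4]{KMS}.

\begin{theorem}\label{thm:main}
Let $H\in\cH$. Then $X$ is a finitely generated torsion $\Lambda_2$-module, and the following conditions are equivalent.
\begin{itemize}
\item[(a)] $X_f$ is a finitely generated $\Lambda(H)$-module.
\item[(b)] $H_1(H,X/p^m)$ is finite for every $m>0$ such that $p^m$ kills both $X[p^\infty]$ and $X_0[p^\infty]$.
\item[(c)] $H_1(H,X_f/p)$ is finite.
\item[(d)] $\mu_{G/H}(X_0)=\mu_G(X)$.
\item[(e)] Every $X_n$ is $\Lambda_{H,n}$-torsion, and $\mu_{G_n/H_n}(X_n)=p^n\mu_G(X)$.
\item[(f$\,'$)] Every $X_n$ is $\Lambda_{H,n}$-torsion, and the elementary module of $X_n[p^\infty]$ arises from $\bigoplus_l(\Lambda_{H,n}/p^{m_l})^{p^n}$ by exchanging some cyclic summands for others of the same total $\mu$-invariant. The number exchanged is bounded independently of $n$.
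\item[(g)] $\Upsilon$ does not divide $g$ modulo $p$; that is, $g\notin\fP$.
\item[(h)] $\lambda(\Xs(E/L))$ is bounded for $L$ in a neighbourhood of $\KK_\infty^H$.
\item[(i)] There are a $\Lambda(H)$-linear injection $X_f\hookrightarrow\Lambda(H)^{\lambda_H}$ with finite cokernel and an exact sequence of $\Lambda_2$-modules
\begin{equation}\label{eq:structure}
0\to X\to\bigoplus_{i=1}^s\Lambda_2/f_i^{n_i}\oplus\bigoplus_{l=1}^t\Lambda_2/p^{m_l}\to B\to0,
\end{equation}
where $B$ is pseudo-null, $s\le\lambda_H$, the $f_i\in\Lambda_2\setminus\Lambda(H)$ are irreducible, and $\sum_lm_l=\mu_G(X)$.
\item[(j)] $\lambda(\Xs(E/L))$ is constant for $L$ in a neighbourhood of $\KK_\infty^H$.
\end{itemize}
\end{theorem}

In \cite{KMS}, condition (j) is included only when $\bullet=\star$ and the two primes above $p$ start to ramify at the same layer of $\KK_\infty^H$.

\subsection{On condition (f)}
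In place of (f$\,'$), the list in \cite{KMS} has the following stronger condition.
\begin{itemize}
\item[(f)] For every $n$, the module $X_n$ is $\Lambda_{H,n}$-torsion and
\[
X_n[p^\infty]\sim\bigoplus_l(\Lambda_{H,n}/p^{m_l})^{p^n}.
\]
\end{itemize}

\begin{theorem}\label{thm:f}
Suppose that $\cH\ne\emptyset$.
\begin{enumerate}
\item For $H\in\cH$, condition \textup{(f)} holds if and only if $H_1(H,X/p^j)$ is finite for \emph{every} $j\ge1$. In particular, \textup{(f)} implies \textup{(a)}.
\item If $p$ kills $X[p^\infty]$, then \textup{(a)} and \textup{(f)} are equivalent for every $H\in\cH$. This applies whenever $\mu(\Xs(E/\KK_\infty^{H'}))\le1$ for a single $H'\in\cH$.
\item All but finitely many $H$ lie in $\cH$ and satisfy \textup{(f)}, and hence satisfy every condition of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:gap}
The implication (a)$\Rightarrow$(f) is \cite[Proposition~10.4]{KMS}. Its proof takes the localisation of a pseudo-null module at $\fP$ to be finite, and concludes that elementary divisors pass to coinvariants. But this localisation only has finite length, over a ring with infinite residue field, and the conclusion fails for general modules.

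For example, let $N=(p,\Upsilon)/(p^2)\subseteq\Lambda_2/p^2$. The quotient $\Lambda_2/\fP$ is pseudo-null, so $N\sim\Lambda_2/p^2$. The module $N$ has generators $x,y$ and relations $px=0$, $py=\Upsilon x$. Thus $N$ has projective dimension one, $H_1(H,N)=0$ and $N_f=0$. Nevertheless
\[
N_H\cong(\Lambda_{H,0}/p)^2\not\sim\Lambda_{H,0}/p^2.
\]
We do not claim that $N$ occurs as the dual of a Selmer group. Whether (a) always implies (f) for $X$ is left open.
\end{remark}

Sections~\ref{sec:local} and~\ref{sec:square} contain all of the arithmetic. Section~\ref{sec:algebra} draws the algebraic consequences, and the two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:prooff}.

\part{Key results}

\section{Signed local points and the control theorem}\label{sec:local}

The non-zero points of $E[p]$ lie in $\hE$ and have valuation $1/(p^2-1)$. Hence
\begin{equation}\label{eq:notorsion}
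E(M)[p^\infty]=0\quad\text{and}\quad E(\KK_\infty)[p^\infty]=0 .
\end{equation}
In particular $\hE(M)$ is torsion-free, and the formal logarithm $\log$ is injective on it.

Let $\Phi_j$ be the $p^j$-th cyclotomic polynomial. For $n\ge1$ put
\[
\nu_n=\prod_{\substack{1\le j\le n\\ j\equiv n\bmod2}}\Phi_j(\gamma),\qquad \eta_n=(\gamma-1)\nu_n .
\]
Let $F\subseteq M$ be infinitely ramified. The space $\hE(F_n)\otimes\Qp$ is the direct sum of the kernels of the $\Phi_j(\gamma)$ for $0\le j\le n$. The condition $\Tr_{F_n/F_{m+1}}P\in\hE(F_m)$ says that the component of $P$ with $j=m+1$ is zero. Therefore
\begin{equation}\label{eq:kernels}
\hE^+(F)=\bigcup_{n\text{ even}}\hE(F)[\eta_n],\qquad \hE^-(F)=\bigcup_{n\text{ odd}}\hE(F)[\eta_n].
\end{equation}
In particular $\hE(F)/\hE^\pm(F)$ is torsion-free. As $E(F)/\hE(F)$ has no $p$-torsion, the Kummer map embeds $A^\pm(F)$ in $H^1(F,\Ep)$.

We quote two facts on formal groups. Let $k/\Qp$ be finite and unramified, with Frobenius $\varphi$. Consider the series $\theta\in Zk[[Z]]$ such that
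\begin{equation}\label{eq:honda}
p\,\theta(Z)+\theta^{\varphi^2}(Z^{p^2})\in p\,\cO_k[[Z]].
\end{equation}
Since $a_p(E)=0$, the logarithm of $\hE$ is such a series \cite[Theorem~9]{Hon}. By the functional equation lemma \cite[\S2.2, part (ii)]{Haz}, every such $\theta$ therefore equals $\log\circ\,u$ for some $u\in Z\cO_k[[Z]]$.

\begin{lemma}\label{lem:point}
Let $F\subseteq M$ be finite over $\Qp$, with ramification index $p^n>1$. There is a point $P\in\hE(F)$ such that $\eta_nP=0$ and $\Tr_{F_0/\Qp}(\nu_nP)\notin p\hE(\Qp)$.
\end{lemma}

\begin{proof}
For a large enough finite unramified $k\subseteq M$, the field $Fk$ is the $n$-th layer $k_n$ of the cyclotomic $\Zp$-extension of $k$. If a point works for $k_n$, then its trace works for $F$, since $\Gal(k_n/F)\cong\Gal(k/F_0)$. So assume that $F=k_n$.

Choose $x\in\cO_k$ with $\Tr_{k/\Qp}x=1$, and put
\[
\theta(Z)=\sum_{j\ge0}(-p)^{-j}\varphi^{2j}(x)\bigl((1+Z)^{p^{2j}}-1\bigr).
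\]
The derivative of the $j$-th term lies in $p^j\cO_k[Z]$. So the sum converges uniformly on each disc of radius less than one, and $\theta'\in\cO_k[[Z]]$. By construction
\[
p\,\theta(Z)+\theta^{\varphi^2}\bigl((1+Z)^{p^2}-1\bigr)=pxZ .
\]
Since $\theta'$ is integral and $(1+Z)^{p^2}-1\equiv Z^{p^2}\bmod p$, Taylor's formula gives \eqref{eq:honda}. Write $\theta=\log\circ\,u$, let $\zeta$ be a root of unity of order $p^{n+1}$, and put $P=\Tr_{k(\zeta)/k_n}u(\zeta-1)\in\hE(k_n)$. Then
\[
\log P=\sum_{0\le 2j\le n}(-p)^{-j}\varphi^{2j}(x)\bigl(\Tr_{k(\zeta)/k_n}(\zeta^{p^{2j}})+1-p\bigr).
\]
If $2j<n$, then $\Tr_{k(\zeta)/k_n}(\zeta^{p^{2j}})$ lies in $k_{n-2j}$ and has trace zero to $k_{n-2j-1}$. It is thus killed by the factor $\Phi_{n-2j}(\gamma)$ of $\nu_n$. If $2j=n$, it equals $-1$. On $k$ the operator $\nu_n$ is multiplication by $p^q$, where $q=\lceil n/2\rceil$. Hence $\log(\nu_nP)\in k$, so $\eta_nP=0$. Moreover,
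\[
\Tr_{k/\Qp}\log(\nu_nP)=(1-p)\sum_{j=0}^{q-1}(-1)^jp^{q-j}+
\begin{cases}0&\text{if $n$ is odd,}\\(-1)^{q-1}p&\text{if $n$ is even.}\end{cases}
\]
Modulo $p^2$ this is $\pm p$ or $\pm2p$. As $\log\hE(\Qp)=p\Zp$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:free}
If $F\subseteq M$ is infinitely ramified, then $A^\pm(F)^\vee$ is free of rank one over $\Zp[[\Gal(F/\Qp)]]$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernels}, $\hE^\pm(F)$ is the directed union of the groups $N=\hE(F')[\eta_n]$, where $F'\subseteq F$ is finite over $\Qp$ with ramification index $p^n>1$ and $(-1)^n=\pm1$. Each $N$ is saturated in the torsion-free group $\hE(F)$.

Fix $F'$, and put $\Delta=\Gal(F'/\Qp)$ and $R=\Zp[\Delta]/(\eta_n)$. We claim that the map $R\to N$, $r\mapsto rP$, given by the point of Lemma~\ref{lem:point} is an isomorphism. Both sides are free over $\Zp$. Their ranks agree, because $\hE(F')\otimes\Qp\cong F'\cong\Qp[\Delta]$. So it suffices to show that $R/p\to N/p$ is injective. As $\Delta$ is a $p$-group, this can be checked on $\Delta$-invariants.

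Let $d$ be the degree of $\eta_n$ as a polynomial in $\gamma$. Then $R/p=\Fp[\Delta]/(\gamma-1)^d$, and multiplication by $(\gamma-1)^{p^n-d}$ embeds this in $\Fp[\Delta]$. Put $r_0=\nu_n\sum\delta$, where $\delta$ runs over representatives of $\Delta/\langle\gamma\rangle$. The embedding sends $r_0$ to the sum of all elements of $\Delta$, so $r_0$ spans $(R/p)^\Delta$. The point $r_0P=\Tr_{F'_0/\Qp}(\nu_nP)$ is not divisible by $p$ in $\hE(\Qp)$. By \eqref{eq:notorsion} it is not divisible by $p$ in $N$ either. This proves the claim.

Now $A^\pm(F)[p]=\varinjlim N/p$ has a one-dimensional space of Galois invariants. By Nakayama's lemma $A^\pm(F)^\vee$ is cyclic. An element of its annihilator kills every $N\otimes\Qp/\Zp$, so it maps to zero in every $R$. Its image in the group ring of any fixed finite quotient of $\Gal(F/\Qp)$ is then divisible by $\eta_n$ for arbitrarily large $n$. Since $\eta_n\to0$, the element is zero.
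\end{proof}

\begin{corollary}\label{cor:local}
Let $F\subseteq F'\subseteq M$ be infinitely ramified over $\Qp$.
\begin{enumerate}
\item A class in $H^1(F,\Ep)$ lies in $A^\pm(F)$ if and only if its restriction to $F'$ lies in $A^\pm(F')$.
\item The dual of $H^1(F,\Ep)/A^\pm(F)$ is cyclic over $\Zp[[\Gal(F/\Qp)]]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Restriction is injective by \eqref{eq:notorsion}, and it maps $A^\pm(F)$ into $A^\pm(F')^{\Gal(F'/F)}$ by \eqref{eq:kernels}. The dual of this injection is a surjection between free $\Zp[[\Gal(F/\Qp)]]$-modules of rank one, so it is an isomorphism.

(2) By \eqref{eq:notorsion}, the Galois invariants of $H^1(F,\Ep)[p]$ are $H^1(\Qp,E[p])$. This space has dimension two, by \eqref{eq:notorsion}, local duality and the local Euler characteristic formula. So $H^1(F,\Ep)^\vee$ has two generators. Its free quotient $A^\pm(F)^\vee$ splits off, and the complement is cyclic by Nakayama's lemma.
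\end{proof}

\begin{theorem}\label{thm:control}
If $H$ is admissible, then $X_n\cong X/\Upsilon_nX$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Put $L=\KK_\infty^{H_n}$. By \eqref{eq:notorsion}, restriction is an isomorphism
\[
H^1(G_S(L),\Ep)\cong H^1(G_S(\KK_\infty),\Ep)^{H_n}.
\]
The local conditions above $p$ correspond by Corollary~\ref{cor:local}(1). For $v\in S'$ the group $D_v$ is procyclic and not contained in $H$. As $G/H$ is torsion-free, $D_v\cap H=1$. Hence $L_w=\KK_{\infty,w}$ for $w\mid v$, and these local conditions correspond too. Thus $\Sel(E/L)\cong\Sel(E/\KK_\infty)^{H_n}$, and we dualise.
\end{proof}

\section{A square presentation for the signed Selmer group}\label{sec:square}

We use the following standard facts \cite[(7.3.1), (8.6.10), (8.7.4)]{NSW}. The cohomology of $E[p]$ over $G_S(K)$ and over $K_v$ is finite, and it vanishes in degrees above two. The Euler characteristic $\sum(-1)^i\dim H^i$ is $-2$ over $G_S(K)$, and it is $0$ over $K_v$ for $v\nmid p$. Finally, the cokernel of
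\begin{equation}\label{eq:PT}
H^2(G_S(K),E[p])\to\bigoplus_{v\in S}H^2(K_v,E[p])
\end{equation}
is dual to $E(K)[p]$, so \eqref{eq:PT} is surjective.

\begin{theorem}\label{thm:square}
Suppose that $\cH\neq\emptyset$. Then there is an exact sequence
\[
0\to\Lambda_2^r\xrightarrow{\ \Psi\ }\Lambda_2^r\to X\to0 .
\]
In particular, $X$ is finitely generated and torsion.
\end{theorem}

\begin{proof}
For a discrete $G_S(K)$-module $N$, let $C(N)$ be the mapping fibre of the map of continuous cochain complexes $C(G_S(K),N)\to\bigoplus_{v\in S'}C(K_v,N)$. Thus
\[
C^i(N)=C^i(G_S(K),N)\oplus\bigoplus_{v\in S'}C^{i-1}(K_v,N),
\]
and the cohomology groups $H^i_c(N)$ of this complex fit into exact sequences
\begin{equation}\label{eq:cone}
\bigoplus_{v\in S'}H^{i-1}(K_v,N)\to H^i_c(N)\to H^i(G_S(K),N)\to\bigoplus_{v\in S'}H^i(K_v,N),
\end{equation}
which join to form a long exact sequence. We have $H^0_c(E[p])=0$ by \eqref{eq:notorsion}, and $H^i_c(E[p])=0$ for $i\ge3$ because \eqref{eq:PT} is surjective. So if $h=\dim H^1_c(E[p])$, the Euler characteristics give
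\[
\dim H^2_c(E[p])=h-2 .
\]

Now let $\cA=\Hom_{\mathrm{cont}}(\Lambda_2,\Ep)$ be the module coinduced from $G_S(\KK_\infty)$, and put $C=C(\cA)$. As a $\Lambda_2$-module, $\cA\cong(\Lambda_2^\vee)^2$ is injective, and $\cA[\fm]=E[p]$. Each $C^i$ is a direct limit of finite powers of $\cA$, so it is injective as well, and $C[\fm]=C(E[p])$. By \eqref{eq:notorsion} the differential $d\colon C^0\to C^1$ is injective, hence split. Therefore $Q=C^1/dC^0$ is injective and $Q[\fm]=C^1[\fm]/d(C^0[\fm])$. Applying $\Hom_{\Lambda_2}(\Fp,-)$ to
\[
0\to H^1_c(\cA)\to Q\to dC^1\to0
\]
gives $H^1_c(\cA)[\fm]=H^1_c(E[p])$ and
\[
\Ext^1_{\Lambda_2}(\Fp,H^1_c(\cA))=(dC^1)[\fm]/d(C^1[\fm])\subseteq H^2_c(E[p]).
\]
Put $Y=H^1_c(\cA)^\vee$. Dually, $\dim Y/\fm Y=h$ and $\dim\Tor_1^{\Lambda_2}(\Fp,Y)\le h-2$. So a minimal presentation of $Y$ has $h$ generators and at most $h-2$ relations.

We next impose the conditions at $p$. For $v\mid p$ put
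\[
J_v=\coind_{D_v}^G\bigl(H^1(\KK_{\infty,w},\Ep)/A^\pm(\KK_{\infty,w})\bigr),
\]
with the sign chosen for $v$. By Corollary~\ref{cor:local}(2), $J_v^\vee$ is a cyclic $\Lambda_2$-module. Let $\tilde X$ be the dual of the kernel of
\[
H^1_c(\cA)\to H^1(G_S(K),\cA)=H^1(G_S(\KK_\infty),\Ep)\to J_\fp\oplus J_{\bar\fp}.
\]
Then $\tilde X$ is the quotient of $Y$ by two more relations, so it is the cokernel of an $h\times h$ matrix. By \eqref{eq:notorsion}, \eqref{eq:cone} and Shapiro's lemma there is an exact sequence
\[
0\to X\to\tilde X\to W\to0,\qquad
W=\bigoplus_{v\in S'}\Lambda_2\otimes_{\Zp[[D_v]]}E(\KK_{\infty,w})[p^\infty]^\vee .
\]
For $v\in S'$ we have $D_v\cong\Zp$, since $v$ is unramified in $\KK_\infty$ and does not split completely in $K_{cyc}$. The ring $\Zp[[D_v]]$ has global dimension two, $\Lambda_2$ is flat over it, and $E(\KK_{\infty,w})[p^\infty]^\vee$ is finitely generated over $\Zp$. Hence $W$ is torsion and $\pd W\le2$.

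As a submodule of $\tilde X$, the module $X$ is finitely generated. Take $H\in\cH$. By Theorem~\ref{thm:control}, $X/\Upsilon X$ is torsion over $\Lambda_2/\Upsilon$. By Nakayama's lemma the localisation of $X$ at $(\Upsilon)$ is zero, so $X$ is torsion. Then $\tilde X$ is torsion, so its square presentation matrix is injective. It follows that
\[
\pd X\le\max(\pd\tilde X,\ \pd W-1)\le1 .
\]
The two free modules in a resolution of $X$ have the same rank because $X$ is torsion.
\end{proof}

\section{Algebraic structure and \texorpdfstring{$\mu$}{mu}-invariants}\label{sec:algebra}

Assume from now on that $\cH\ne\emptyset$. Localising at primes of height one shows that the determinant of a square presentation of a torsion module is a characteristic series. So we may take $f=\det\Psi$.

\begin{lemma}\label{lem:structure}
The following assertions hold.
\begin{enumerate}
\item Every non-zero $y\in\Lambda_2$ coprime to $f$ acts injectively on $X$.
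\item There is an exact sequence \eqref{eq:structure} with $B$ pseudo-null, the $f_i$ irreducible, $(\prod_if_i^{n_i})=(g)$ and $\sum_lm_l=\mu_G(X)$. It embeds $X_f$ in $\bigoplus_i\Lambda_2/f_i^{n_i}$ with pseudo-null cokernel. The support of $X_f$ consists of the primes containing $g$.
\item An admissible $H$ lies in $\cH$ if and only if $\Upsilon_H\nmid f$. In that case $f\bmod\Upsilon_H$ is a characteristic series of $\Xs(E/\KK_\infty^H)$.
\item The primes $\fP_H$ are pairwise distinct. All but finitely many $H$ satisfy $g\notin\fP_H$ and lie in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $y\alpha=\Psi\beta$ with $\alpha,\beta\in\Lambda_2^r$. Multiplying by the adjugate of $\Psi$ shows that $y$ divides $f\beta$, and hence $\beta$. So $\alpha$ is in the image of $\Psi$.

(2) A pseudo-null module is killed by some element coprime to $f$. By (1), the pseudo-isomorphism from $X$ to an elementary module given by the structure theorem \cite[(5.1.10)]{NSW} is therefore injective. The kernel of $X\to\bigoplus_i\Lambda_2/f_i^{n_i}$ is $X[p^\infty]$, and its cokernel is a quotient of $B$. Thus $X_f$ is killed by $g$ and has every $(f_i)$ in its support.

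(3) By Theorem~\ref{thm:control}, the matrix $\Psi\bmod\Upsilon_H$ presents $\Xs(E/\KK_\infty^H)$.

(4) If $H\ne H'$, then $\Lambda_2/(\fP_H+\fP_{H'})=\Fp[G/HH']$ is finite, so $\fP_H\ne\fP_{H'}$. Since $g\bmod p$ has finitely many prime factors, $g\in\fP_H$ for only finitely many $H$. A non-admissible $H$ contains one of finitely many non-trivial decomposition or inertia groups, and each of these lies in at most one $H$. Now apply (3).
\end{proof}

Fix $H\in\cH$. For $\rho\in G$ generating $G/H$ and $T=\rho-1$, we have
\[
\Lambda_2=\Zp[[\Upsilon,T]],\qquad \Lambda_2/\fP=\Fp[[T]].
\]
Write $\ell(N)$ for the length of $N_\fP$ over $(\Lambda_2)_\fP$. The only primes containing $\fP$ are $\fP$ and $\fm$. So if $N$ is finitely generated and killed by a power of $\fP$, then $\ell(N)<\infty$ and
\begin{equation}\label{eq:finite}
N\text{ is finite}\iff N_\fP=0 .
\end{equation}
For $j,n\ge0$ put $\delta_j(n)=\ell\bigl((X/p^j)[\Upsilon_n]\bigr)$.

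\begin{lemma}\label{lem:mu}
For all $j,n\ge0$ we have
\[
\mu_{G_n/H_n}(X_n/p^j)=p^n\sum_l\min(j,m_l)+\delta_j(n).
\]
\end{lemma}

\begin{proof}
As $G_nH=G$, we may take $\rho\in G_n$, so that $\Lambda_{H,n}=\Zp[[T]]$. The ring $\Lambda_2/\Upsilon_n$ is finite over $\Zp[[T]]$, and $\Upsilon_n\equiv\Upsilon^{p^n}\bmod p$. So $\fP$ is its only prime above $(p)$, and the two residue fields agree. By Theorem~\ref{thm:control} the left-hand side is therefore $\ell(N/\Upsilon_nN)$ for $N=X/p^j$.

Since $\mu_G(X/p^j)=\sum_l\min(j,m_l)$, it suffices to show that
\[
\ell(N/\Upsilon_nN)-\ell(N[\Upsilon_n])=p^n\mu_G(N)
\]
for every finitely generated $N$ killed by a power of $p$. Both sides are additive in exact sequences, so assume that $pN=0$. Then $N_\fP$ is a module of rank $\mu_G(N)$ over the discrete valuation ring $(\Lambda_2/p)_\fP$, in which $\Upsilon_n$ has valuation $p^n$. A free summand of rank one contributes $p^n$ to the difference, and the torsion part contributes zero.
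\end{proof}

\part{Proofs of the main results}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first assertion is part of Theorem~\ref{thm:square}. We compare each condition with (g). Recall that $H_1(H,N)=N[\Upsilon]$. Put $g_0=g(0,T)\in\Zp[[T]]$, and denote reduction modulo $p$ by a bar. By Lemma~\ref{lem:structure}(2),
\[
\text{(g)}\iff\bar g_0\ne0\iff(X_f)_\fP=0 .
\]
By Lemma~\ref{lem:structure}(3), $p^{\mu_G(X)}g_0$ is a characteristic series of $X_0$. In particular, (g) implies $\lambda_H=\ord_T\bar g_0$.

\medskip\noindent
(d)$\iff$(g). Both conditions say that $p\nmid g_0$.

\medskip\noindent
(a)$\iff$(g). By Nakayama's lemma for compact $\Lambda(H)$-modules, (a) says that $X_f/\fP X_f$ is finite. By \eqref{eq:finite} and Nakayama's lemma over $(\Lambda_2)_\fP$, this means that $(X_f)_\fP=0$.

\medskip\noindent
(c)$\iff$(g). The module $(X_f/p)_\fP$ is killed by the coprime elements $p$ and $g$, so it has finite length, and $\Upsilon$ is nilpotent on it. By \eqref{eq:finite}, condition (c) says that $\Upsilon$ is also injective on it. This happens exactly when $(X_f/p)_\fP=0$, that is, when $(X_f)_\fP=0$.

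\medskip\noindent
(b)$\iff$(g). Take any $m$ as in (b), so that $p^mX\cong X_f$. By \eqref{eq:finite}, $H_1(H,X/p^m)$ is finite if and only if $\Upsilon$ is injective on $X_\fP/p^m$. Under (g) this module is $X_\fP$, on which $\Upsilon$ is injective by Lemma~\ref{lem:structure}(1) and (3).

Conversely, suppose that $\Upsilon$ is injective on $X_\fP/p^m$. The module $X_\fP/\Upsilon$ is the localisation of $X_0$ at $(p)$. This equals the localisation of $X_0[p^\infty]$, so it is killed by $p^m$. Hence
\[
p^mX_\fP=p^mX_\fP\cap\Upsilon X_\fP=\Upsilon p^mX_\fP ,
\]
and Nakayama's lemma gives $(X_f)_\fP\cong p^mX_\fP=0$.

\medskip\noindent
(g)$\implies$(j)$\implies$(h)$\implies$(g). For $c\in\Zp$ let $H(c)$ be generated by $(1+\Upsilon)(1+T)^c$. For $N\ge1$ the neighbourhood $\mathcal{E}(\KK_\infty^H,N)$ consists of the fixed fields $L_c$ of the $H(c)$ with $c\in p^N\Zp$. The image of $g$ in $\Zp[[G/H(c)]]=\Zp[[T]]$ is $g_c=g((1+T)^{-c}-1,T)$. Thus
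\begin{equation}\label{eq:congruence}
\bar g_c\equiv\bar g_0\pmod{T^{p^N}}\qquad\text{for }c\in p^N\Zp .
\end{equation}
By Lemma~\ref{lem:structure}(3) and (4), if $N$ is large and $0\ne c\in p^N\Zp$, then $H(c)\in\cH$, $\bar g_c\ne0$ and
\[
\lambda(\Xs(E/L_c))=\ord_T\bar g_c .
\]
If $\bar g_0\ne0$, then by \eqref{eq:congruence} this order is $\lambda_H$ as soon as $p^N>\lambda_H$. So (g) implies (j), which implies (h). If $\bar g_0=0$, the order is at least $p^N$. As $N$ is arbitrarily large, (h) then fails.

\medskip\noindent
(g)$\implies$(i)$\implies$(a). Take the sequence of Lemma~\ref{lem:structure}(2). Under (g), each $f_i$ is a non-unit outside $\fP$, so $f_i\notin\Lambda(H)$. By Weierstrass preparation, $f_i$ is a unit times a distinguished polynomial in $T$ over $\Lambda(H)$, of degree $d_i\ge1$. Hence $\bigoplus_i\Lambda_2/f_i^{n_i}$ is free over $\Lambda(H)$, of rank
\[
\sum_in_id_i=\ord_T\bar g_0=\lambda_H ,
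\]
and $s\le\lambda_H$. Its quotient by $X_f$ is pseudo-null, so it has Krull dimension at most one and is $\Lambda(H)$-torsion. Thus $X_f$ is finitely generated and torsion-free of rank $\lambda_H$ over $\Lambda(H)$. Such a module embeds with finite cokernel in its bidual, which is free \cite[(5.1.8), (5.1.9)]{NSW}. This proves (i), and (i) clearly implies (a).

\medskip\noindent
(g)$\implies$(f$\,'$)$\implies$(e)$\implies$(d). The last two implications are immediate. Assume (g). Since $\Upsilon_n\equiv\Upsilon^{p^n}\bmod p$, every prime factor of $\Upsilon_n$ lies in $\fP$ and is coprime to $p$. So $\Upsilon_n$ is coprime to $f$ and acts injectively on $X$. By (a), $X_f/\Upsilon_n$ is finitely generated over $\Zp$, so $X_n=X/\Upsilon_n$ is $\Lambda_{H,n}$-torsion.

Let $e$ be the largest $m_l$, or $e=0$ if $t=0$. By Lemma~\ref{lem:structure}(2), $p^e$ kills $X[p^\infty]$, and hence kills $X_\fP$. Therefore
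\begin{equation}\label{eq:delta}
\delta_j(n)=0\qquad\text{for all }j\ge e\text{ and }n\ge0 .
\end{equation}
Lemma~\ref{lem:mu} with large $j$ now gives $\mu_{G_n/H_n}(X_n)=p^n\mu_G(X)$.

Put $s_j=\mu_{G_n/H_n}(X_n/p^j)$. For $j\ge1$, the number of summands $\Lambda_{H,n}/p^j$ in the elementary module of $X_n$ is $2s_j-s_{j-1}-s_{j+1}$. By Lemma~\ref{lem:mu} this equals
\[
p^n\,\#\{l\mid m_l=j\}+2\delta_j(n)-\delta_{j-1}(n)-\delta_{j+1}(n).
\]
The correction term vanishes for $j>e$. For each $j\le e$ it is bounded in $n$, because the submodules $(X/p^j)[\Upsilon_n]$ of a Noetherian module form an ascending chain. This proves (f$\,'$) and completes the proof.\qed

\section{Proof of Theorem~\ref{thm:f}}\label{sec:prooff}

(1) Condition (f) implies (d), and the finiteness of all $H_1(H,X/p^j)$ implies (b). So we may assume that the conditions of Theorem~\ref{thm:main} hold. The numbers $\mu_{G_n/H_n}(X_n/p^j)$, $j\ge1$, determine the elementary module of $X_n[p^\infty]$ and are determined by it. By Lemma~\ref{lem:mu}, condition (f) therefore says that $\delta_j(n)=0$ for all $j$ and $n$.

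The module $(X/p^j)_\fP[\Upsilon_n]$ has finite length and contains every element of $(X/p^j)_\fP$ killed by $\fP$. Hence, for any $n$,
\begin{equation}\label{eq:ass}
\delta_j(n)=0\iff\fP\text{ is not an associated prime of }X/p^j .
\end{equation}
In particular it is enough to test $n=0$. By \eqref{eq:finite}, $\delta_j(0)=0$ says that $H_1(H,X/p^j)$ is finite.

(2) If $p$ kills $X[p^\infty]$, then $e\le1$. So (a) implies (f) by \eqref{eq:delta} and part (1). By Lemma~\ref{lem:structure}(3) we have $e\le\mu_G(X)\le\mu(\Xs(E/\KK_\infty^{H'}))$ for all $H'\in\cH$, which gives the second statement.

(3) By Lemma~\ref{lem:structure}(4), all but finitely many $H$ lie in $\cH$ and satisfy (g). For such $H$, by \eqref{eq:delta} and \eqref{eq:ass}, condition (f) can fail only if $\fP_H$ is associated to $X/p^j$ for some $1\le j<e$. These modules have finitely many associated primes in total, and the $\fP_H$ are distinct.\qed

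\begin{remark}
A recent preprint of Geng and Zhai \cite[Theorem~1.2]{GZ} shows that, for a fixed elliptic curve over $\Q$, both signed Selmer groups over $\Q_{cyc}$ have $\mu$-invariant zero at all but finitely many supersingular primes. For $\bullet=\star$, the action of $\Gal(K/\Q)$ splits $\Sel(E/K_{cyc})$ into the signed Selmer groups over $\Q_{cyc}$ of $E$ and of its twist by $K$. Combined with Theorem~\ref{thm:f}(2), their result therefore gives (a)$\iff$(f) for every $H\in\cH$ when the signs are equal and $p$ lies outside a finite set depending on $E$ and $K$. Nothing else in this paper depends on \cite{GZ}.
\end{remark}

\end{document}
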